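\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{The tallest Larmor peak in resonant magneto-transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how far the noise of a tunneling current can rise above the shot-noise floor at the
Larmor frequency of a localized spin $S$. We optimize over all devices described by Markovian rate
equations, with arbitrary tunneling amplitudes and any number of internal states, in the limit of a
well-resolved line. The supremum of the ratio of the peak noise to the floor is exactly
$\Lambda^{2S}$, where $\Lambda$ is a universal constant and $5.09<\Lambda\le 3+\sqrt6$. A spin
$1/2$ can therefore exceed the Korotkov--Averin signal-to-noise ratio of $4$, but it cannot exceed
$2+\sqrt6$. Each further Zeeman quantum multiplies the optimum by the same factor. The optimum can
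be approached without magnetic contacts.
\end{abstract}
\maketitle
\noindent PACS: 73.23.Hk, 72.70.+m, 73.50.Td, 03.65.Yz.
\medskip

A spin precessing in a static magnetic field can leave a narrow line in the noise of a direct
current. Such lines have been reported in scanning tunneling microscope (STM)
experiments~\cite{manassen}, and they offer a route to the electrical detection of single spins.
Mozyrsky, Fedichkin, Gurvitz and Berman~\cite{mfgb} derived the line from the rate equations of a
Coulomb-blockaded dot with spin-flip tunneling. Their signal-to-noise ratio $R$, which is the height
of the line above the shot-noise floor in units of that floor, is proportional to the squared ratio
of the spin-flip rate to the Zeeman splitting $E$. Later work treated ferromagnetic
contacts~\cite{gmb,braun}, an interferometer~\cite{golub}, and two spins between nonmagnetic
contacts, which give $R$ of order unity~\cite{horovitz}. Exchange tunneling via a spin $1/2$ between
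fully polarized leads gives $R\le4$~\cite{bho}. This is also the limit that Korotkov and Averin
found for a qubit coupled to a linear detector~\cite{ka}, and two such qubits give
$R=32/3$~\cite{ruskov}. Each of these values refers to a particular model.

Here we find the optimum over all Markovian models. Let $F=1+R$ be the noise at the line divided by
the floor. We prove that for a well-resolved line
\begin{equation}
\sup_{\rm devices}F=\Lambda^{2S},\qquad 5.09<\Lambda\le3+\sqrt6\approx5.45 .
\label{main}
\end{equation}
The constant $\Lambda$ is given by the largest eigenvalue per site of an explicit spin chain. We
first reduce the transport problem to this chain and show that every state of the chain is realized
by a device. We then prove the power law from below and from above, and finally estimate $\Lambda$.
That stages with widely separated time scales can multiply the height of a spectral peak was shown
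for cascaded optical amplifiers by Ostrowski {\it et al.}~\cite{cascade}, and our lower bound rests
on the same idea. Our main step is the converse: no arrangement does better than a cascade of
optimal one-quantum stages.

We consider a device with finitely many states and Hamiltonian $E\hat N+H'$, where $\hbar=1$. The
operator $\hat N$ counts Zeeman quanta above the lowest sublevel, and its eigenvalues belong to
$\{0,1,\dots,d\}$ with $d=2S$. They may have any degeneracy. The device can thus have several charge
states, orbitals or auxiliary quantum registers, whose energies are described by $H'$, with
$[H',\hat N]=0$. At large bias the density matrix obeys rate equations~\cite{gurvitz} of the form
\begin{equation}
\dot\sigma={\cal L}\sigma=-i[E\hat N+H',\sigma]
+\sum_k\Big(L_k\sigma L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\sigma\}\Big).
\label{rate}
\end{equation}
An event of type $k$ moves a charge $e\nu_k$ through the circuit. The operators $L_k$ and the real
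numbers $\nu_k$ are arbitrary. Fractional $\nu_k$ describe the division of the current between two
junctions, negative ones describe backflow, and $\nu_k=0$ describes relaxation. Conversely, any
$L_k$ with $\nu_k=1$ describes a strongly biased junction whose tunneling amplitude is proportional
to $L_k$. Let $\bar\sigma$ be the stationary state and
${\cal J}\sigma=\sum_k\nu_kL_k\sigma L_k^\dagger$. The spectral density of the current, divided by
its high-frequency floor, is~\cite{landi}
\begin{equation}
F(\omega)=1+\frac2D\,{\rm Re}\int_0^\infty d\tau\,e^{i\omega\tau}
\Big[\tr\big({\cal J}e^{{\cal L}\tau}{\cal J}\bar\sigma\big)-(\tr{\cal J}\bar\sigma)^2\Big],
\qquad D=\sum_k\nu_k^2\tr\big(L_k^\dagger L_k\bar\sigma\big).
\label{spec}
\end{equation}

By a well-resolved line we mean the limit $E\to\infty$ at fixed $H'$, $L_k$ and $\delta=\omega-E$.
Write $L_k=\sum_mL_{km}$, where $L_{km}$ changes $\hat N$ by $m$. Let ${\cal L}_0$ be the generator
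(\ref{rate}) with $E=0$ and with the $L_{km}$ as separate jump operators. We assume that
${\cal L}_0$ relaxes every state to a unique stationary state, for which $D>0$. Operators obeying
$[\hat N,\sigma]=\kappa\sigma$ form the block $\kappa$. On this block $-i\omega-{\cal L}$ has the
diagonal part $i(\kappa-1)E-i\delta-{\cal L}_0$, while the couplings between blocks stay bounded.
Hence only the block $\kappa=1$ of the resolvent survives the limit, and $\bar\sigma$ tends to the
stationary state of ${\cal L}_0$, which commutes with $\hat N$. Absorbing $\delta$ by the shift
$H'\to H'-\delta\hat N$, we obtain at any point of the line
\begin{equation}
F=1+\frac2D\,{\rm Re}\int_0^\infty d\tau\,
\tr\big({\cal J}_-e^{{\cal L}_0\tau}{\cal J}_+\bar\sigma\big),
\qquad {\cal J}_\pm\sigma=\sum_{k,m}\nu_kL_{k,m\pm1}\,\sigma L_{km}^\dagger .
\label{line}
\end{equation}
This is the quantity maximized in Eq.~(\ref{main}).

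It is useful to see first what the transistor of Ref.~\cite{mfgb} can achieve. We replace its
doublet by a multiplet of spin $S$, with sublevels $h=0,\dots,d$, and allow arbitrary rate matrices
$\hat\Gamma_L,\hat\Gamma_R\ge0$. Put $\Gamma_{\rm in}=\tr\hat\Gamma_L$,
$\rho=\hat\Gamma_L/\Gamma_{\rm in}$ and $\gamma_h=(\hat\Gamma_R)_{hh}>0$. Each arrival at the
collector leaves the dot empty, so the arrivals form a renewal process. Their spectrum is
$F={\rm Re}[(1+w)/(1-w)]$, where $w$ is the Fourier transform of the waiting-time
distribution~\cite{brandes}. With $A=E\hat N-i\hat\Gamma_R/2$,
\begin{equation}
w=\frac{\Gamma_{\rm in}}{\Gamma_{\rm in}-i\omega}\int_0^\infty dt\,e^{i\omega t}
\tr\big(\hat\Gamma_Re^{-iAt}\rho\,e^{iA^\dagger t}\big)
\simeq\frac{\Gamma_{\rm in}}{\Gamma_{\rm in}-i\omega}
\sum_{h=0}^{d-1}\frac{\rho_{h+1,h}(\hat\Gamma_R)_{h,h+1}}{(\gamma_h+\gamma_{h+1})/2-i\delta}.
\end{equation}
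The second form holds as $E\to\infty$, for any ratio $\Gamma_{\rm in}/E$. Positivity of the two
matrices gives $|w|\le\sum_h(\rho_{hh}\rho_{h+1,h+1})^{1/2}\le\cos[\pi/(d+2)]$. The last number is
the largest eigenvalue of the $(d+1)\times(d+1)$ matrix with entries $1/2$ next to the diagonal, as
in the theory of optimal clock states~\cite{buzek}. Therefore
\begin{equation}
F\le\cot^2\frac{\pi}{4S+4}.
\label{set}
\end{equation}
Equality is reached when $\Gamma_{\rm in}\gg E$, all entries of $\hat\Gamma_R$ are equal, and $\rho$
is pure with amplitudes proportional to $\sin[\pi(h+1)/(d+2)]$.

For nonmagnetic contacts both rate matrices commute with time reversal. If $S$ is half-integer,
their elements between the Kramers partners $S_z=\pm1/2$ then vanish. The ladder splits into two
halves of $S+1/2$ levels, and the same argument gives $F\le\cot^2[\pi/(2S+3)]$. This value is reached
by using the optimal matrices on one half and their time reverses on the other. For $S=1/2$ no peak
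remains, in agreement with the known need for polarized contacts in this geometry~\cite{golub}. For
$S=5/2$ one already has $R=2+2\sqrt2$. These values grow only as $S^2$, because successive carriers
are uncorrelated.

We now turn to the general device. Let $P_h$ project on $\hat N=h$, and let
$G(t)=\exp[-(iH'+\frac12\sum L_{km}^\dagger L_{km})t]$, which commutes with $\hat N$. A record
$\varrho$ lists the times $t_x$ and types $k_x$ of the events $x=1,\dots,n$ in an interval $(0,T)$.
A path $h=(h_0,\dots,h_n)$ lists the values of $\hat N$ between them. We call $h_j$ the height at
position $j$, and $h_x-h_{x-1}$ the jump at event $x$. The amplitude of a path is
\begin{equation}
\psi_\varrho(h)=G(T-t_n)P_{h_n}L_{k_n}\cdots P_{h_1}L_{k_1}G(t_1)P_{h_0}\bar\sigma^{1/2},
\end{equation}
regarded as a vector with the Hilbert--Schmidt product. Let $h+1_x$ denote the path $h$ with all
heights $h_j$, $j\ge x$, raised by one. On the space of all integer paths define
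\begin{equation}
U_x|h\rangle=|h+1_x\rangle,\qquad M=\sum_{x=1}^n\nu_xU_x,\qquad \nu_x\equiv\nu_{k_x}.
\end{equation}
The $U_x$ are commuting unitaries, since $U_x$ simply increases the jump at $x$ by one. For $x<y$
the product $U_y^\dagger U_x$ raises $h_x,\dots,h_{y-1}$ and changes nothing else.

Expand $e^{{\cal L}_0\tau}$ in Eq.~(\ref{line}) in the number of events. The ket and the bra make
equal jumps at all events except those marked by ${\cal J}_+$ and ${\cal J}_-$, and between these
two the ket lies one level above the bra. Such terms and their complex conjugates are precisely the
terms $x\ne y$ of $\langle\psi_\varrho|M^\dagger M|\psi_\varrho\rangle$. The terms $x=y$ add up to
$DT$. Since the integrand in Eq.~(\ref{line}) decays exponentially, we find for large $T$
\begin{equation}
FDT+O(1)=\sum_\varrho\|M\psi_\varrho\|^2,\qquad
DT=\sum_\varrho\|\psi_\varrho\|^2\sum_x\nu_x^2 ,
\label{paths}
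\end{equation}
where the sum over records includes integration over the times. Consequently every device obeys
\begin{equation}
F\le F_d\equiv\sup\frac{\|M\psi\|^2}{\|\psi\|^2\sum_x\nu_x^2}.
\label{Fd}
\end{equation}
The supremum runs over $n$, over real weights $\nu_x$, and over states $\psi$ supported on paths
with $0\le h_j\le d$. Clearly $F_0=1$, and we define $\Lambda=F_1$.

We shall use three properties of this extremal problem. First, the matrix elements of $U_x$ are
nonnegative, so we may take $\nu_x\ge0$ and $\psi\ge0$. Second, $M^\dagger M=MM^\dagger$ neither
changes nor depends on $h_0$ and $h_n$, so we may fix these two heights as we please. Third, the
definition applies to any stretch of consecutive events $x',\dots,x''$, the other heights being
spectators. Thus, if on the support of $\phi$ the heights $h_{x'},\dots,h_{x''-1}$ are confined to a
fixed set of $d$ consecutive integers, then for any real $c_x$
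\begin{equation}
\Big\|\sum_{x=x'}^{x''}c_xU_x\phi\Big\|^2\le F_{d-1}\|\phi\|^2\sum_{x=x'}^{x''}c_x^2 .
\label{window}
\end{equation}
The same inequality holds with $U_x^\dagger$ in place of $U_x$.

A whole block of events can play the part of a single event. Let $\phi\ge0$ be a normalized state of
$K$ events of unit weight, with $h_0=h_K=0$ and $0\le h_j\le d$. Let $M_\phi$ be the operator $M$ of
this block, and put $\mu_m=\langle\phi|(M_\phi^\dagger M_\phi)^m|\phi\rangle$. For $m\ge0$ define
\begin{equation}
|m\rangle=M_\phi^m\phi/\sqrt{\mu_m},\qquad |{-m}\rangle=(M_\phi^\dagger)^m\phi/\sqrt{\mu_m}.
\end{equation}
These states are orthonormal, because all paths in $|m\rangle$ have net rise $m$. The only nonzero
matrix elements of $M_\phi$ between them are
\begin{equation}
\langle m+1|M_\phi|m\rangle=\langle -m|M_\phi|{-m-1}\rangle=\sqrt{\mu_{m+1}/\mu_m}\ge\sqrt{\mu_1},
\qquad m\ge0,
\end{equation}
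where the last step is the Schwarz inequality. Now take a state $\psi\ge0$ with heights between $0$
and $d'$. Replace each of its events $x$ by such a block, and the jump $m$ at that event by the block
state $|m\rangle$. This defines an isometry $W$. A path in $|m\rangle$ is a path of $\phi$ plus a
monotone staircase from $0$ to $m$, so the heights in $W\psi$ lie between $0$ and $d+d'$. If $M'$ is
the sum of all the block operators, positivity gives
\begin{equation}
\|M'W\psi\|\ge\|W^\dagger M'W\psi\|\ge\Big\|\sum_x\sqrt{\mu_1^{(x)}}\,U_x\psi\Big\|.
\label{block}
\end{equation}

We apply this twice. First take flat blocks, $d=0$, of lengths
$K_x=\lfloor K\nu_x^2\rfloor+1$. Then $\mu_1^{(x)}=K_x$, and the number of nonzero jumps in $W\psi$
stays bounded as $K\to\infty$. Hence the supremum (\ref{Fd}) is approached, for any ladder, by states
with unit weights, $n\to\infty$, and $o(n)$ nonzero jumps. From now on all weights are equal to one.
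Next take identical blocks with $\mu_1/K$ close to $F_d$. Equation~(\ref{block}) then gives
$F_{d+d'}\ge F_dF_{d'}$, and so
\begin{equation}
F_d\ge\Lambda^d .
\label{lower}
\end{equation}

The bound (\ref{Fd}) cannot be improved, because every normalized state
$\psi(h_1,\dots,h_{n-1})\ge0$ with $h_0=h_n=0$ is realized by a device. The construction is a
sequential preparation of a given state, in the spirit of Ref.~\cite{schoen}. The device has a state
$|0\rangle$ with $\hat N=0$, and states $|x;h_x;h_{x+1},\dots,h_{n-1}\rangle$ with $\hat N=h_x$ for
$1\le x\le n-1$. We set $H'=0$ and introduce $n$ channels with $\nu=1$, whose only nonzero actions
are
\begin{equation}
\begin{split}
L_1|0\rangle&=\sqrt\gamma\sum_h\psi(h)\,|1;h_1;h_2,\dots,h_{n-1}\rangle,\\
L_{x+1}|x;h_x;h_{x+1},\dots\rangle&=\sqrt\gamma\,|x+1;h_{x+1};h_{x+2},\dots\rangle,
\qquad 1\le x\le n-2,\\
L_n|n-1;h_{n-1}\rangle&=\sqrt\gamma\,|0\rangle .
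\end{split}
\label{device}
\end{equation}
One may picture the transistor of Ref.~\cite{mfgb} fed from a queue of entangled carriers that have
no Zeeman splitting while they wait. The collector couples to the uniform superposition of the
sublevels, and each departing carrier is replaced at once by the next.

For this device $\sum_{x,m}L_{xm}^\dagger L_{xm}=\gamma$, so the events occur at the constant rate
$D=\gamma$ in the evolution under ${\cal L}_0$. Every cycle of $n$ events passes through
$|0\rangle$, which ensures relaxation to a unique stationary state. The path amplitude factorizes
into one factor $\psi$ for each cycle. A stretch of raised heights that contains the end of a cycle
gives no overlap, since the height there is fixed. Equation~(\ref{paths}) therefore yields
$F=\|M\psi\|^2/n$, and $\sup F=F_d$.

Magnetic contacts are not essential here. Time reversal maps $h$ to $d-h$ and $M$ to $M^\dagger$, so
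the mirror image of the device (\ref{device}) has the same $F$. Add a two-valued label, odd under
time reversal, which selects either the device or its image. Let the last event of each cycle choose
the label anew through separate channels of equal rate. The set of jump operators is then invariant
under time reversal, and $F$ is unchanged.

We come to the main step, the inequality $F_d\le\Lambda F_{d-1}$. The idea is to assign to each path
a coarse path with two levels. The coarse paths are treated by a Schur test with the optimal
two-level state as the weight, and the remaining freedom is controlled by Eq.~(\ref{window}). Let
$\psi\ge0$ be normalized, with $h_0=0$, $h_n=d$, and at most $n_*$ nonzero jumps in each of its
paths.

The weights are defined as follows. Consider binary paths $b$, with values $0$ and $1$, for which
$b_0=0$ and $b_n=1$. On these paths $M^\dagger M$ is an irreducible nonnegative matrix. By the
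Perron--Frobenius theorem it has an eigenvector $\Phi(b)>0$, whose eigenvalue is at most $\Lambda n$.
A path $\beta=b+1_x$ takes the values $0,1,2$, and all its zeros precede all its twos. Let $x_1$ be
the position following its last zero, and $x_2$ the position of its first two. Then $\beta-1_x$ is
binary exactly when $x_1\le x\le x_2$. We put
\begin{equation}
\hat\Phi(\beta)=\Phi(\beta-1_{x_1})+\Phi(\beta-1_{x_2})+\sum_{x_1<x<x_2}\Phi(\beta-1_x).
\label{schurA}
\end{equation}
This equals $(M\Phi)(\beta)$, except that it is twice as large when $x_1=x_2$. For $\beta=b+1_x$ the
exception occurs only if $b$ jumps upward at $x$, and then $(M\Phi)(\beta)=\Phi(b)$. Hence, if $b$
has $n_\uparrow$ upward jumps,
\begin{equation}
\sum_{x=1}^n\hat\Phi(b+1_x)\le(\Lambda n+n_\uparrow)\,\Phi(b).
\label{schurB}
\end{equation}

Call a position of $h$ low if $h_j=0$ and high if $h_j=d$. Suppose that $j<j'$ are a low and a high
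position, in either order, with no low or high position between them. The set of events
$(j,j']=\{j+1,\dots,j'\}$ is then called a gap, rising or falling as the case may be. Let $B(h)$ be
the set of binary paths that jump exactly once in each gap and nowhere else. These paths equal $0$ at
the low positions and $1$ at the high ones. The coarse path $b(h)$ is the element of $B(h)$ that
minimizes $\Phi$. Ties are broken, here and below, by a fixed ordering of all paths. Each gap
contains a nonzero jump of $h$, so $b(h)$ has $n_\uparrow\le n_*$.

Next consider a path $g=h+1_x$. It determines four positions:
\begin{equation}
\begin{aligned}
u&=\max\{j:g_j=0\},&\qquad p&=\min\{j>u:g_j\ge d\},\\
v&=\min\{j:g_j=d+1\},&\qquad q&=\max\{j<v:g_j\le1\}.
\end{aligned}
\end{equation}
The allowed paths $h=g-1_x$ are those with $u<x\le v$. In all of them $u$ is low, $v$ is high, and
the gaps outside $(u,v]$ are the same. Inside, $h$ has a high position between $u$ and $x$ exactly
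when $p<x$, and a low position in $[x,v)$ exactly when $q\ge x$. The gaps inside $(u,v]$ are
therefore
\begin{equation}
\begin{array}{rll}
{\rm I.}&x\le p,\ x\le q:&\mbox{the rising gap }(q,v];\\
{\rm II.}&q<x\le p:&\mbox{the rising gap }(u,v];\\
{\rm III.}&x>p,\ x>q:&\mbox{the rising gap }(u,p];\\
{\rm IV.}&p<x\le q:&\mbox{the rising gaps }(u,p],\ (q,v]\mbox{ and one falling gap, containing }x .
\end{array}
\label{cases}
\end{equation}
Let $\hat B(g)$ be the set of paths $\beta$ that start at zero and make the following unit jumps and
no others: one in each outside gap, in the direction of that gap; an upward one at some
$x_1\in(u,p]$; and an upward one at some $x_2\in(q,v]$, with $x_1\le x_2$. These $x_1,x_2$ are the
ones in Eq.~(\ref{schurA}). We define $\beta(g)$ as the element of $\hat B(g)$ that minimizes
$\hat\Phi$.

We divide the pairs $(h,x)$ into three classes. Class 3 is case IV. In the other cases $b(h)$ has a
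single jump $y$ in $(u,v]$, and we put the pair in class 1 if $x\le y$ and in class 2 if $x>y$. Case
I always belongs to class 1 and case III to class 2, while case II may belong to either.

The use of minimizers has an important consequence: all class 1 pairs with the same $g$ have the
same $b(h)$, and so do all class 2 pairs. Indeed, at fixed $g$ the set $B(h)$ depends only on the
case, and Eq.~(\ref{cases}) shows that $B_{\rm I}$ and $B_{\rm III}$ are subsets of $B_{\rm II}$. If
class 1 contains a pair of case II, then $y\ge x>q$. The minimizer over $B_{\rm II}$ then lies in
$B_{\rm I}$, and so it is also the minimizer over $B_{\rm I}$. If class 2 contains a pair of case II,
then $y<x\le p$, and the same argument applies to $B_{\rm III}$.

Write $b=b(h)$ and $\beta=\beta(g)$. In class 3, let $z$ be the jump of $b$ in the falling gap that
contains $x$. Comparing the positions of the jumps with Eq.~(\ref{cases}), we have
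\begin{equation}
\begin{array}{lll}
\mbox{class 1:}&\ b+1_x\in\hat B(g),&\ \beta-1_{x_1}\in B(h);\\
\mbox{class 2:}&\ b+1_x\in\hat B(g),&\ \beta-1_{x_2}\in B(h);\\
\mbox{class 3:}&\ b+1_z\in\hat B(g),&\ \beta-1_x\in B(h).
\end{array}
\label{incl}
\end{equation}
In class 1, for example, $b+1_x$ jumps at $x\in(u,p]$ and at $y\in(q,v]$, and $\beta-1_{x_1}$ keeps
only the inner jump $x_2\in(q,v]$, which lies in the gap of $h$. Class 2 is symmetric. In class 3 the
added jump at $z$ cancels the downward jump of $b$, and $x_1\le p<x\le q<x_2$. By minimality, the
first column of Eq.~(\ref{incl}) bounds $\hat\Phi(\beta)$ from above, and the second bounds
$\Phi(b)$.

Let $\chi\ge0$ be a normalized state on the paths $g$. We estimate
$\langle\chi|M\psi\rangle=\sum_{h,x}\chi(h+1_x)\psi(h)$ by grouping its terms. A pair of class 1 or 2
receives the label $\lambda$ that consists of $b=b(h)$ and of the run, or maximal constant stretch,
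of $b$ containing position $x-1$. In class 1 this is the run of zeros containing $u$, and in class 2
it is the run of ones containing $v$. Each $g$ thus has at most one label of each class. Let
$X_\lambda$ be the set of events $x$ for which $x-1$ lies in the run and $b$ does not jump downward
at $x$. It is a stretch of consecutive events and contains the event of every pair with this label.
Let $\psi_b$ be the part of $\psi$ with $b(h)=b$, and define
\begin{equation}
c_x^2=\frac{\hat\Phi(b+1_x)}{\Phi(b)},\qquad
\chi_\lambda(g)=\chi(g)\Big[\frac{\Phi(b)}{\hat\Phi(\beta(g))}\Big]^{1/2},
\end{equation}
with $\chi_\lambda(g)=0$ if $g$ does not have the label $\lambda$. The first column of
Eq.~(\ref{incl}) gives $\chi(g)\le c_x\chi_\lambda(g)$ for every pair in the group. On the support of
$\psi_b$ we have $0\le h_j\le d-1$ along a run of zeros, and $1\le h_j\le d$ along a run of ones.
Equation~(\ref{window}) applies, and the group contributes at most
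\begin{equation}
\Big\langle\chi_\lambda\Big|\sum_{x\in X_\lambda}c_xU_x\psi_b\Big\rangle
\le\sqrt{F_{d-1}}\;\|\chi_\lambda\|\,\Big(\|\psi_b\|^2\sum_{x\in X_\lambda}c_x^2\Big)^{1/2}.
\label{g12}
\end{equation}
The second column of Eq.~(\ref{incl}) gives, with $\beta=\beta(g)$,
\begin{equation}
\sum_\lambda\chi_\lambda(g)^2\le\chi(g)^2\,
\frac{\Phi(\beta-1_{x_1})+\Phi(\beta-1_{x_2})}{\hat\Phi(\beta)}.
\label{s12}
\end{equation}

A pair of class 3 receives the label $\beta=\beta(g)$. When $x$ varies within one falling gap of a
fixed $h$, the positions $u,p,q,v$ and the outside gaps do not change. Each falling gap of $h$ thus
has a single label. Let $\chi_\beta$ be the part of $\chi$ with $\beta(g)=\beta$, and define
\begin{equation}
\tilde c_x^{\,2}=\frac{\Phi(\beta-1_x)}{\hat\Phi(\beta)},\qquad
\tilde\psi_\beta(h)=\psi(h)\Big[\frac{\hat\Phi(\beta)}{\Phi(b(h))}\Big]^{1/2},
\end{equation}
with $\tilde\psi_\beta(h)=0$ if no falling gap of $h$ has the label $\beta$. Now the second column of
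Eq.~(\ref{incl}) gives $\psi(h)\le\tilde c_x\tilde\psi_\beta(h)$. On the support of $\chi_\beta$ we
have $1\le g_j\le d$ for $x_1\le j<x_2$. By the adjoint form of Eq.~(\ref{window}), the group
contributes at most
\begin{equation}
\Big\langle\sum_{x_1<x<x_2}\tilde c_xU_x^\dagger\chi_\beta\Big|\tilde\psi_\beta\Big\rangle
\le\sqrt{F_{d-1}}\,\Big(\|\chi_\beta\|^2\sum_{x_1<x<x_2}\tilde c_x^{\,2}\Big)^{1/2}
\|\tilde\psi_\beta\|.
\label{g3}
\end{equation}
The first column of Eq.~(\ref{incl}) gives, with $b=b(h)$ and $z$ running over its downward jumps,
\begin{equation}
\sum_\beta\tilde\psi_\beta(h)^2\le\psi(h)^2\sum_z\frac{\hat\Phi(b+1_z)}{\Phi(b)}.
\label{s3}
\end{equation}

We add the estimates (\ref{g12}) and (\ref{g3}) and apply the Schwarz inequality to the sum over all
groups. The result is $\langle\chi|M\psi\rangle^2\le F_{d-1}Q_\chi Q_\psi$, where
\begin{equation}
\begin{split}
Q_\chi&=\sum_\lambda\|\chi_\lambda\|^2
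+\sum_\beta\|\chi_\beta\|^2\sum_{x_1<x<x_2}\tilde c_x^{\,2}\ \le\ 1,\\
Q_\psi&=\sum_\lambda\|\psi_b\|^2\sum_{x\in X_\lambda}c_x^2
+\sum_\beta\|\tilde\psi_\beta\|^2\ \le\ \Lambda n+n_* .
\end{split}
\end{equation}
The first bound follows from Eqs.~(\ref{s12}) and (\ref{schurA}). The second follows from
Eqs.~(\ref{s3}) and (\ref{schurB}), because for fixed $b$ the sets $X_\lambda$ and the downward jumps
together contain each event once. Hence $\|M\psi\|^2\le F_{d-1}(\Lambda n+n_*)$. We showed above that
$F_d$ is approached with $n_*=o(n)$, so $F_d\le\Lambda F_{d-1}$. Together with Eq.~(\ref{lower}) this
gives
\begin{equation}
\sup_{\rm devices}F=F_d=\Lambda^d .
\end{equation}

It remains to estimate $\Lambda$. For $d=1$ the restriction of $M^\dagger M$ is the spin chain
\begin{equation}
M^\dagger M=n+\sum_{1\le j\le j'\le n-1}
\big(\sigma_j^+\sigma_{j+1}^+\cdots\sigma_{j'}^++{\rm H.c.}\big),
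\label{chain}
\end{equation}
where $\sigma_j^+$ raises $h_j$ from $0$ to $1$. Each term flips a stretch inside one run of $h$.
Depending on whether the stretch touches one end of the run, neither end, or both, it moves a border
between two runs, splits a run into three, or merges three runs into one. For two paths connected by
a move we use $2\psi\psi'\le\psi^2+\psi'^2$. For a path with a run of length $s$, and a second path
in which this run is split, we use $2\psi\psi'\le(\sqrt6/s)\psi^2+(s/\sqrt6)\psi'^2$.

Let a path have run lengths $s_i$, with $\sum_is_i=n+1$. A border has fewer than $s_i+s_{i+1}$ moves,
and a run has fewer than $s_i^2/2$ splittings. The coefficient of $\psi(h)^2$ in the estimate of the
sum in Eq.~(\ref{chain}) is therefore at most
\begin{equation}
\sum_i(s_i+s_{i+1})+\sum_i\frac{\sqrt6\,s_i}{2}+\sum_i\frac{s_{i-1}+s_i+s_{i+1}}{\sqrt6}
\le(2+\sqrt6)(n+1).
\end{equation}
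Letting $n\to\infty$ we obtain $\Lambda\le3+\sqrt6$.

A lower bound comes from a spin $1/2$ with a countdown register. The states are $|h,s\rangle$, with
$h=0,1$ and $1\le s\le s_{\max}$. There is one channel, with $\nu=1$ and
\begin{equation}
L|h,s\rangle=\sqrt\gamma\,|h,s-1\rangle\quad(s>1),\qquad
L|h,1\rangle=\sqrt\gamma\sum_sf(s)\,|1-h,s\rangle,
\end{equation}
where $f>0$ and $\sum f^2=1$. Again $\sum_mL_m^\dagger L_m=\gamma$. Under ${\cal L}_0$ all coherences
decay and the populations form an irreducible chain, so the relaxation assumption holds. Away from
the ends of a record, the amplitude of a path is $\prod_if(s_i)$. In Eq.~(\ref{paths}) the moves of
one border then contribute $\|f*f\|^2-1$, where $*$ denotes convolution. Splittings and mergers each
contribute $\langle f,f*f*f\rangle$ per run. Since the mean run length is $\sum sf(s)^2$,
\begin{equation}
R=\frac{\|f*f\|^2-1+2\langle f,f*f*f\rangle}{\sum_ssf(s)^2}.
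\end{equation}
Take $f(s)\propto\xi(\eta s)$ with a smooth, exponentially decaying $\xi$, and let $\eta\to0$ and
$\eta s_{\max}\to\infty$. The sums become integrals over $t>0$, and
\begin{equation}
\Lambda-1\ge\frac{\|\xi*\xi\|^2+2\langle\xi,\xi*\xi*\xi\rangle}{\|\xi\|^2\int t\,\xi(t)^2dt}.
\label{cont}
\end{equation}

We choose $\xi=\ell_0+\epsilon\ell_2=e^{-t/2}[1+\epsilon(1-2t+t^2/2)]$, where the $\ell_j$ are the
orthonormal Laguerre functions. They satisfy $\ell_j*\ell_{j'}=\ell_{j+j'}-\ell_{j+j'+1}$,
$\int t\,\ell_j^2dt=2j+1$ and $\int t\,\ell_0\ell_2dt=0$. One finds
$\|\xi*\xi\|^2=2(1+4\epsilon^2+\epsilon^4)$ and
$\langle\xi,\xi*\xi*\xi\rangle=1+\epsilon+3\epsilon^2$, so that the right side of Eq.~(\ref{cont}) is
\begin{equation}
\frac{4+2\epsilon+14\epsilon^2+2\epsilon^4}{(1+\epsilon^2)(1+5\epsilon^2)}.
\end{equation}
At $\epsilon=0$ the run lengths are exponentially distributed, and we recover the Korotkov--Averin
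value $4$. The linear term shows that this value is not even a local maximum once the device has a
memory. At $\epsilon=1/10$ the ratio is $43402/10605>4.09$. This completes the proof of
Eq.~(\ref{main}).

For a spin $1/2$ the best signal-to-noise ratio thus lies between $4.09$ and $4.45$. By
Eq.~(\ref{set}), the transistor of Ref.~\cite{mfgb} reaches at most $R=2$ with any choice of
contacts. For $S=1$, or for two spins $1/2$ with a common Larmor frequency, the optimum exceeds
$24.9$, to be compared with $32/3$ for a linear detector~\cite{ruskov}. For $S=3/2$ it exceeds $130$.
Equation~(\ref{main}) can also be read in reverse. A resolved line of height $F$ in an STM spectrum
requires a Zeeman ladder of at least $\ln F/\ln(3+\sqrt6)$ steps, whichever Markovian tunneling
mechanism produces it.

The limits of these results should be kept in mind. The upper bound includes relaxation and needs no
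knowledge of the device. The devices that approach it are idealized, since they need coherent
registers and, for $S>1/2$, widely separated time scales. Intrinsic spin relaxation must be slow on
the longest of these scales. All our statements concern the autocorrelation of one current in the
resolved limit. Ratios above $4$ are known outside this setting, for cross-correlations of two
detectors~\cite{jordan} and for strongly responding detectors~\cite{jiao}. Finally, we have not found
$\Lambda$ in closed form. Any better estimate of the largest eigenvalue of the chain (\ref{chain})
carries over, through Eq.~(\ref{main}), to every value of the spin.

\end{document}
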